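\documentclass[conference]{IEEEtran}
\usepackage{amssymb, amsmath, bm, times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}

\begin{document}

\title{An Inverse Theorem for \\ Physical-Layer Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The question of whether physical-layer network coding (PNC) needs algebraic structure is considered. Lattice partitions are known to achieve the computation rate of Nazer and Gastpar. We prove a converse. Keep the usual modulo-lattice shaping and receiver front end, and allow arbitrary nonlinear encoders over a fixed finite field. We show that every scheme that approaches the Nazer-Gastpar rate coincides with a linearly labeled lattice partition, up to shifts of vanishing entropy rate and errors of vanishing power. A second relay forces the partition to be a module over the Gaussian integers that is annihilated by a prime. The bounds are non-asymptotic and linear in the rate loss. The proof extracts a finite vector space from the continuous signal space and then applies the polynomial Freiman-Ruzsa theorem. As applications, we determine exactly which fields achieve the rate, and we show that linear codes are necessary in the K\"orner-Marton problem.
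\end{abstract}

\section{Introduction}

In physical-layer network coding (PNC), introduced by Zhang {\em et al.} \cite{ZLL06}, a relay decodes a sum of messages from a superposition of signals. Wilson {\em et al.} \cite{WNPS10} and Nazer and Gastpar \cite{NG11} showed that nested lattice codes do this at rates far above those of independent random codebooks. Feng, Silva and Kschischang \cite{FSK10} identified the algebra behind these schemes. They showed that a lattice partition $\Lambda/\Lambda'$ over a ring such as $\ZZ[i]$ is a vector space if it is annihilated by a prime, and that a linear labeling of its cosets gives a PNC scheme.

These results say that algebraic structure is sufficient. Since the work of K\"orner and Marton \cite{KM79}, it has been widely believed to be necessary as well, but the evidence is indirect. Certain single-letter regions are known to be suboptimal \cite{PZ09}, and converses are known for particular code ensembles \cite{SLK18}. Closest to our work, Zhu, Lim and Gastpar \cite{ZLG17} proved that a good computation code cannot also be a good multiple-access code. None of these results produces a linear code or a lattice. We therefore ask: {\em Must every optimal PNC scheme come from a lattice partition?}

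We show that the answer is yes for schemes that use a good coarse lattice $\Lambda'$ for shaping and at the receiver front end, as in \cite{NG11}. The encoders may be any two maps from messages to the continuous torus $\CC^n/\Lambda'$. No constellation and no linearity is assumed.

First, we prove that if one relay computes the sum at nearly the Nazer-Gastpar rate, then both encoders are close to the same additive map. The image of this map is a lattice partition. Second, we prove that if another relay computes the equation with coefficient vector $(1,i)$ at nearly that rate, then the map can be taken to be $\ZZ[i]$-linear, with $\pi\Lambda\subseteq\Lambda'$ for a Gaussian prime $\pi$. Thus the fine lattice, its module structure, the ring homomorphism into the message field and the labeling in \cite[Example~1 and Sec.~III-C]{FSK10} are all forced by optimality.

Our main tool is the polynomial Freiman-Ruzsa (PFR) theorem of Gowers, Green, Manners and Tao \cite{GGMT25,GGMT24}, which has previously been applied to Reed-Muller codes \cite{ASSV24}. That theorem concerns exact sums in groups of bounded torsion, whereas we have noisy sums in a torus. Most of our work goes into bridging this gap. We remove the noise by following the heat flow, and then transfer the torsion of the message group to the codewords.

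As an application, we obtain a sharp criterion for a finite field to achieve the Nazer-Gastpar rate. The same method treats hypercube shaping. It also shows, with no restriction on the encoders, that optimal K\"orner-Marton encoders are equivalent to syndrome formers. To our knowledge, these are the first results that derive a linear code or a lattice from optimality in a network problem.

The Gaussian result has two limitations. It assumes the modulo-$\Lambda'$ front end, and its bounds grow polynomially with the characteristic of the field.

\section{Physical-Layer Network Coding}\label{sec:PNC}

\subsection{Problem Formulation}

Logarithms are natural. The symbol $Z_t$ denotes a $\mathcal{CN}(0,t\boldsymbol{I}_n)$ vector independent of everything else.

Let $\Lambda'\subset\CC^n$ be a full-rank $\ZZ[i]$-lattice. Suppose that a uniform point of its Voronoi region has second moment $nP$, where $P$ is the SNR. Let $\TT=\CC^n/\Lambda'$, with volume $|\TT|$. We write $\bar{x}\in\TT$ for the class of $x\in\CC^n$. For $t\in\TT$, we write $\|t\|$ for the length of its shortest representative. The {\em shaping loss} of $\Lambda'$ is
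\[
\eta\triangleq\log(\pi eP)-\tfrac1n\log|\TT|>0 .
\]
There are lattices with $\eta\to0$: take $\Lambda_r+i\Lambda_r$, with $\Lambda_r$ good for quantization \cite{ZF96}. (Outside the expression $\pi e$ and complex exponentials, $\pi$ denotes a Gaussian integer.)

The messages $W_1,W_2$ are independent and uniform on $\calW=\FF_q^k$, where $\FF_q$ has characteristic $p$. A {\em scheme} is a pair of arbitrary maps
\[
f_1,f_2:\calW\to\TT .
\]
Transmitter $\ell$ sends the Voronoi representative $x_\ell$ of $f_\ell(W_\ell)+v_\ell$. The dithers $v_\ell$ are independent, uniform on $\TT$, and known to the relays.

A relay with channel vector $\bh\in\CC^2$ observes $y=h_1x_1+h_2x_2+Z_1$. Given a coefficient vector $\ba\in\ZZ[i]^2$, its front end computes
\[
Y=\overline{\alpha y}-a_1v_1-a_2v_2=a_1f_1(W_1)+a_2f_2(W_2)+\bar N,
\]
where $N=\sum_\ell(\alpha h_\ell-a_\ell)x_\ell+\alpha Z_1$. Because of the dithers, $N$ is independent of the messages \cite{EZ04}. The scalar $\alpha$ minimizes $\sigma^2\triangleq\frac1n\EE\|N\|^2$. The Nazer-Gastpar rate \cite{NG11} is
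\[
R=R(\bh,\ba)=\log(P/\sigma^2).
\]
We assume $R>0$, which implies $\alpha\neq0$.

We consider two relays, each with its own channel vector. The {\em first relay} has $\ba=(1,1)$ and wants $U=W_1+W_2$. The {\em second relay} has $\ba=(1,i)$ and wants $U=W_1+bW_2$, where the designer may choose any $b\in\FF_q$.

\begin{defi}[$\epsilon$-Optimality]
A scheme is {\em $\epsilon$-optimal} at a relay if $I(U;Y)\ge n(R-\epsilon)$.
\end{defi}

By Fano's inequality, any sequence of schemes with $(k\log q)/n\to R$ and vanishing error probability is $o(1)$-optimal, whatever function of $Y$ is used for decoding.

Throughout, the constants in $O(\cdot)$ depend only on $P$ and the channel vectors. They do not depend on $n$, $k$, $q$, $\Lambda'$ or the scheme.

\subsection{Lattice-Partition Schemes}

Call $\psi:\calW\to\TT$ {\em additive} if $\psi(w+w')=\psi(w)+\psi(w')$. An additive map takes values in
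\[
\TT[p]\triangleq p^{-1}\Lambda'/\Lambda'\cong\FF_p^{2n},
\]
and its image is a lattice partition $\Lambda/\Lambda'$. The schemes of \cite{NG11,FSK10} have $f_1=f_2=\psi$, where $\psi$ is the inverse of the linear labeling of $\Lambda/\Lambda'$.

Optimality cannot force this form exactly. The rate is unaffected if the codewords are perturbed slightly, or shifted in a way that depends on $o(n)$ bits of the message. This leads to the following definition.

\begin{defi}[Closeness]
A map $f:\calW\to\TT$ is {\em $(\delta,\gamma)$-close} to $\psi$ if
\[
f(w)=\psi(w)+s(w)+\bar e(w)\qquad\text{for all }w,
\]
where $H(s(W))\le n\delta$ and $\EE\|e(W)\|^2\le n\gamma$ for uniform $W$.
\end{defi}

Our objective is to show that these two modifications are the only freedom available.

\section{An Inverse Theorem for PNC}\label{sec:inverse}

\subsection{Preliminaries}

For random variables $A,B$ in a finite abelian group, the Ruzsa distance is
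\[
d[A;B]=H(A'-B')-\tfrac12H(A)-\tfrac12H(B),
\]
where $A',B'$ are independent copies of $A,B$. It is nonnegative and symmetric, and it satisfies the triangle inequality \cite{Tao10}. Let $U_K$ denote a uniform element of a subgroup $K$.

\begin{thm}[PFR \cite{GGMT25,GGMT24}]\label{thm:pfr}
There is an absolute constant $C$ such that, for any random variables $A,B$ in a finite $\FF_p$-vector space, some subspace $K$ satisfies
\[
d[A;U_K],\ d[B;U_K]\le Cp^3\,d[A;B].
\]
\end{thm}

We need a conditional form of this theorem.

\begin{lem}\label{lem:common}
Let $(V_1,J_1)$ and $(V_2,J_2)$ be independent pairs, with $V_1,V_2$ in a finite $\FF_p$-vector space. Put
\[
d=H(V_1+V_2|J_1,J_2)-\tfrac12H(V_1|J_1)-\tfrac12H(V_2|J_2).
\]
Then there is a subspace $K$ such that, for $\ell=1,2$,
\[
D_\ell\triangleq H(V_\ell\bmod K\,|\,J_\ell)+\tfrac12\big(\log|K|-H(V_\ell|J_\ell)\big)
\]
is at most $3(Cp^3+1)d$. Moreover,
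\begin{equation}\label{eq:common}
\begin{split}
H(V_\ell\bmod K\,|\,J_\ell)&\le2D_\ell,\\
\log|K|&\le H(V_\ell|J_\ell)+2D_\ell .
\end{split}
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $d(j_1,j_2)$ be the Ruzsa distance between $V_1$ given $J_1=j_1$ and $-V_2$ given $J_2=j_2$. Its mean is $d$. Hence some pair $(j_1,j_2)$ satisfies
\[
d(j_1,j_2)+\EE\, d(J_1,j_2)+\EE\, d(j_1,J_2)\le3d .
\]
Apply Theorem~\ref{thm:pfr} to this pair to obtain $K$. The quantity $D_\ell$ is the mean Ruzsa distance between $U_K$ and $\pm V_\ell$ given $J_\ell$, so the triangle inequality gives the bound on $D_\ell$. The first inequality in (\ref{eq:common}) follows from $H(V_\ell|J_\ell)\le H(V_\ell\bmod K|J_\ell)+\log|K|$, and the second is immediate.
\end{IEEEproof}

We also use the following standard facts.
\begin{itemize}
\item[(F1)] For any coupling of $A$ and $B$, in $\CC^n$ or in $\TT$, the relative entropy satisfies
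\[
D(A+Z_t\,\|\,B+Z_t)\le\EE\|A-B\|^2/t .
\]
The same bound holds for $I(A;A+Z_t|B)$. Both follow from the formula for the divergence between two Gaussians.
\item[(F2)] If $Y_1,\ldots,Y_m$ are conditionally independent given $A$, then $I(A;Y_1,\ldots,Y_m)\le\sum_jI(A;Y_j)$.
\item[(F3)] (Talagrand \cite{Tal96}.) Any $A$ can be coupled with $G\sim\mathcal{CN}(0,s\boldsymbol{I}_n)$ so that $\EE\|A-G\|^2\le s\,D(A\|G)$.
\item[(F4)] (Li and El Gamal \cite{LE18}.) Any pair $(W,S)$ can be realized as $S=s(W,\Theta)$, with $\Theta$ independent of $W$ and $H(S|\Theta)\le I+\log_2(I+1)+4$. Here $I=I(W;S)$, and all quantities are in bits.
\end{itemize}

\subsection{Removing the Noise}

Assume from now on that $\eta\le1$. Call $M$ an {\em admissible noise of power $s$} if $M=c_1x_1+c_2x_2+Z_t$ with $t>0$ and $\EE\|M\|^2=ns$. Here $c_1,c_2\in\CC$, and $x_1,x_2$ are independent and uniform on the Voronoi region. Both $N$ and $Z_t$ are admissible. By the entropy power inequality,
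\begin{equation}\label{eq:epi}
D(M\|Z_s)=n\log(\pi es)-h(M)\le n\eta .
\end{equation}

Let $F(M)=h(M)-h(\bar M)=H(M|\bar M)$ be the entropy lost by reduction modulo $\Lambda'$. If $M'$ is independent of $M$, data processing gives $I(M';\bar M+\bar M')\le I(M';M+M')$. Equivalently,
\begin{equation}\label{eq:mono}
F(M)\le F(M+M').
\end{equation}
The next lemma uses transport to control entropy, as in \cite{PW16}.

\begin{lem}\label{lem:fold}
If $M$ is admissible with power $s\le P$, then $F(M)\le5n\sqrt\eta$.
\end{lem}

\begin{IEEEproof}
By (\ref{eq:mono}), we may add Gaussian noise and assume $s=P$. Let $x$ be uniform on the Voronoi region. Both $M$ and $x$ have divergence at most $n\eta$ from $Z_P$. By (F3), they can be coupled with $\EE\|M-x\|^2\le4nP\eta$. Since $\bar x+\bar Z_\tau$ is uniform on $\TT$, (F1) gives
\[
h(\bar M+\bar Z_\tau)\ge\log|\TT|-4nP\eta/\tau .
\]
Also $h(M+Z_\tau)\le n\log(\pi e(P+\tau))$. Therefore
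\[
F(M)\le F(M+Z_\tau)\le n(\eta+\tau/P+4P\eta/\tau).
\]
Take $\tau=2P\sqrt\eta$.
\end{IEEEproof}

It follows that a torsion point near a known point has little entropy.

\begin{lem}\label{lem:near}
If $L\in\TT[p]$ and $c\in\TT$ are jointly distributed, then
\[
H(L|c)\le p^2\,\EE\|L-c\|^2/P+5n\sqrt\eta .
\]
\end{lem}

\begin{IEEEproof}
Let $\tilde c$ be the Voronoi representative of $c$. Let $\lambda/p$, with $\lambda\in\Lambda'$, be the representative of $L$ nearest to $\tilde c$. Then
\[
H(L|c)\le I(\lambda;\lambda+Z_P|c)+H(\lambda|\lambda+Z_P).
\]
The first term is at most $\EE\|\lambda-p\tilde c\|^2/P$ by (F1). The second is at most $H(Z_P|\bar Z_P)=F(Z_P)$. Now apply Lemma~\ref{lem:fold}.
\end{IEEEproof}

We next show that if a noisy observation carries little information about a signal, then it estimates the signal far more accurately than the noise level.

\begin{lem}\label{lem:denoise}
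Let $T\in\TT$ and $U$ have finite range. Let $M$ be admissible with power $s<P$ and independent of $(T,U)$. Suppose that $I(T;T+\bar M|U)\le n\delta$. Then there is an estimate $\hat T$, generated from $(T,U)$ using fresh randomness, such that
\[
I(T;\hat T|U)\le n\delta,\qquad
\EE\|T-\hat T\|^2\le\frac{2nP^2}{P-s}\,(\delta+6\sqrt\eta).
\]
\end{lem}

\begin{IEEEproof}
For $0\le t\le t_0=P-s$, put $M_t=M+Z_t$ and $Y_t=T+\bar M_t$. Identify $\CC^n$ with $\mathbb{R}^{2n}$. Let $\phi_t$ be the score (the gradient of the log-density) of $M_t$, evaluated at $M_t$. The score of $Y_t$ given $U$ is then $\hat\phi_t=\EE[\phi_t|Y_t,U]$. By de Bruijn's identity, the derivatives of $h(M_t)$ and $h(Y_t|U)$ are $\frac14\EE\|\phi_t\|^2$ and $\frac14\EE\|\hat\phi_t\|^2$, respectively. Hence
\begin{align*}
&\frac14\int_0^{t_0}\EE\|\phi_t-\hat\phi_t\|^2dt\\
&\quad=\big[h(M_{t_0})-h(Y_{t_0}|U)\big]+\big[h(Y_0|U)-h(M)\big]\\
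&\quad\le F(M_{t_0})+n\delta\le n(\delta+5\sqrt\eta).
\end{align*}
Here we used $h(Y_{t_0}|U)\ge h(\bar M_{t_0})$ and $h(M)\ge h(\bar M)$.

Since $\EE\langle\phi_t,M_t\rangle=-2n$, we also have, by (\ref{eq:epi}),
\begin{align*}
&\frac14\int_0^{t_0}\EE\Big\|\phi_t+\frac{2M_t}{s+t}\Big\|^2dt\\
&\quad=h(M_{t_0})-h(M)-n\log(P/s)\le n\eta .
\end{align*}
So some $t$ satisfies
\[
\EE\|\hat\phi_t+2M_t/(s+t)\|^2\le8n(\delta+6\sqrt\eta)/t_0 .
\]
Set $\hat T=Y_t+\frac{s+t}2\hat\phi_t$ modulo $\Lambda'$. The distortion bound follows from $s+t\le P$, and the information bound from data processing.
\end{IEEEproof}

Finally, close schemes have nearly the same performance.

\begin{lem}\label{lem:close}
If $f_1$ and $f_2$ are $(\delta,\gamma)$-close to an additive map $\psi$, then at the first relay
\[
\big|I(U;Y)-I(U;\psi(U)+\bar N)\big|=n\,O(\delta+\gamma+\sqrt\gamma+\eta).
\]
The same holds at the second relay if $\psi(bw)=i\psi(w)$ for all $w$.
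\end{lem}

\begin{IEEEproof}
Let $W=(W_1,W_2)$, $T=\sum_\ell a_\ell f_\ell(W_\ell)$ and $T'=\psi(U)$. Then $T-T'=s+\bar e$, where $s$ and $e$ are functions of $W$ with $H(s)\le2n\delta$ and $\EE\|e\|^2\le4n\gamma$.

Split $N=N^\circ+Z_\tau$ with $\tau=\frac12|\alpha|^2\min(\sqrt\gamma,1)$, so that $N^\circ$ is admissible. The output $T+\bar N$ is a function of $T'+\bar N^\circ$, $s$ and $e+Z_\tau$. By (F1) and (F2),
\[
I(W;T+\bar N)\le I(W;T'+\bar N^\circ)+2n\delta+4n\gamma/\tau .
\]
Next, $h(T'+\bar N^\circ)\le h(T'+\bar N)$. So $I(W;T'+\bar N^\circ)$ exceeds $I(W;T'+\bar N)$ by at most
\[
h(\bar N)-h(\bar N^\circ)\le h(N)-h(N^\circ)\le n\log\frac{\sigma^2}{\sigma^2-\tau}+n\eta,
\]
where we used (\ref{eq:mono}) and (\ref{eq:epi}). The same argument applies with $T$ and $T'$ exchanged.

It remains to replace $W$ by $U$. We have $I(W;T'+\bar N)=I(U;T'+\bar N)$, and
\[
I(W;Y)-I(U;Y)=I(W;Y|U)\le2n\delta+4n\gamma/|\alpha|^2 .
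\]
\end{IEEEproof}

\subsection{Recovering the Lattice Partition}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\max(\sqrt\eta,1/n)\le\epsilon\le1$. If a scheme is $\epsilon$-optimal at the first relay, then there is an additive map $\psi:\calW\to\TT$ such that both $f_1$ and $f_2$ are
\[
\big(O(p^5\epsilon),\,O(\epsilon)\big)\text{-close to }\psi .
\]
The lattice-partition scheme $(\psi,\psi)$ is $O(p^5\epsilon+\sqrt\epsilon)$-optimal at that relay.
\end{thm}

\begin{IEEEproof}
Let $X_\ell=f_\ell(W_\ell)$ and $T=X_1+X_2$.

{\em Step 1: Given $U$, the sum $T$ has a short description.} We have $h(Y|U)\le\log|\TT|-I(U;Y)$. By (\ref{eq:epi}) and Lemma~\ref{lem:fold},
\[
h(\bar N)\ge n\log(\pi e\sigma^2)-n\eta-5n\sqrt\eta .
\]
Therefore
\begin{equation}\label{eq:start}
I(T;Y|U)\le nR-I(U;Y)+5n\sqrt\eta\le6n\epsilon .
\end{equation}
Lemma~\ref{lem:denoise} gives an estimate $\hat T$ with
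\begin{equation}\label{eq:That}
I(T;\hat T|U)=O(n\epsilon),\qquad\EE\|T-\hat T\|^2=O(n\epsilon).
\end{equation}
This allows us to lower the noise level to $\tau=\sigma^2/p$. By the chain rule and (F1),
\begin{align*}
\theta&\triangleq I(T;T+\bar Z_\tau|U)\\
&\le I(T;\hat T|U)+\EE\|T-\hat T\|^2/\tau=O(pn\epsilon).
\end{align*}

{\em Step 2: The codewords lie near cosets of $\TT[p]$.} We work in the group $\TT\times\calW$, with entropies taken relative to the product of Lebesgue and counting measure. The inequalities below are of Kaimanovich-Vershik type; see \cite{Tao10,KM14}.

Let $A_\ell=(X_\ell,W_\ell)$ and $Z=(\bar Z_\tau,0)$. Then
\begin{align*}
h(A_\ell+Z)&=\log|\calW|+h(\bar Z_\tau),\\
h(A_1+A_2+Z)&=\log|\calW|+h(\bar Z_\tau)+\theta .
\end{align*}
Subtracting gives
\begin{equation}\label{eq:theta}
I(A_\ell;A_1+A_2+Z)=\theta,\qquad\ell=1,2 .
\end{equation}

Take $p$ independent copies $(A_2^{(j)},Z^{(j)})$ of $(A_2,Z)$. Put $B=\sum_jA_2^{(j)}$ and $Z'=\sum_jZ^{(j)}$, so that $Z'$ has the law of $(\bar Z_{\sigma^2},0)$. The $p$ observations $A_1+A_2^{(j)}+Z^{(j)}$ are conditionally independent given $A_1$, and their sum is $pA_1+B+Z'$. By (F2) and (\ref{eq:theta}),
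\[
h(pA_1+B+Z')\le h(B+Z')+p\theta .
\]
Now add the copies $A_2^{(j)}$ to $A_1+Z'$ one at a time. By (\ref{eq:theta}) and data processing, each one raises the entropy by at most $\theta$. Thus
\[
h(B+Z')\le h(A_1+B+Z')\le\log|\calW|+h(\bar Z_{\sigma^2})+p\theta .
\]
The field has characteristic $p$, so $pA_1=(pX_1,0)$. The second component of $B$ is uniform on $\calW$. Hence
\[
h(pA_1+B+Z')\ge\log|\calW|+h(pX_1+\bar Z_{\sigma^2}).
\]
Combining the last three displays gives the following for $\ell=1$, and symmetry gives it for $\ell=2$:
\[
I(pX_\ell;pX_\ell+\bar Z_{\sigma^2})\le2p\theta=O(p^2n\epsilon).
\]

Apply Lemma~\ref{lem:denoise} to $pX_\ell$, with no conditioning variable and with independent randomness for $\ell=1,2$. We obtain $J_\ell\in\TT$ with
\begin{equation}\label{eq:J}
I(W_\ell;J_\ell)=O(p^2n\epsilon),\quad\EE\|pX_\ell-J_\ell\|^2=O(p^2n\epsilon).
\end{equation}
Define $E_\ell\in\CC^n$ by letting $pE_\ell$ be the shortest representative of $pX_\ell-J_\ell$. Fix a measurable map $r:\TT\to\TT$ with $p\,r(j)=j$ for all $j$. Then $L_\ell\triangleq X_\ell-r(J_\ell)-\bar E_\ell$ satisfies $pL_\ell=0$. In other words,
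\begin{equation}\label{eq:decomp}
X_\ell=L_\ell+r(J_\ell)+\bar E_\ell,\qquad L_\ell\in\TT[p],
\end{equation}
with $\EE\|E_\ell\|^2=O(n\epsilon)$.

{\em Step 3: The labeled torsion points have small doubling.} Let $V_\ell=(L_\ell,W_\ell)$, an element of the $\FF_p$-vector space $\TT[p]\times\calW$. The pairs $(V_1,J_1)$ and $(V_2,J_2)$ are independent. Put $J=(J_1,J_2)$, $L=L_1+L_2$ and $c=\hat T-r(J_1)-r(J_2)$.

By (\ref{eq:That}) and (\ref{eq:decomp}), $\EE\|L-c\|^2=O(n\epsilon)$. Since $\hat T$ is generated from $(T,U)$ alone, $I(L;\hat T|U,J)\le I(T;\hat T|U)$. Lemma~\ref{lem:near} now gives
\[
H(L|U,J)\le I(T;\hat T|U)+H(L|c)=O(p^2n\epsilon).
\]
Together with (\ref{eq:J}), this shows that
\begin{align}
\log|\calW|-O(p^2n\epsilon)&\le H(W_\ell|J_\ell)\le H(V_\ell|J_\ell)\nonumber\\
&\le H(V_1+V_2|J)\nonumber\\
&\le\log|\calW|+O(p^2n\epsilon).\label{eq:squeeze}
\end{align}
So Lemma~\ref{lem:common} applies with $d=O(p^2n\epsilon)$. It gives a subspace $K\subseteq\TT[p]\times\calW$ with $D_1,D_2=O(p^5n\epsilon)$.

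{\em Step 4: The subspace is nearly the graph of a linear map.} Let $K_1$ be the projection of $K$ on $\calW$, and let $K_0=\{x:(x,0)\in K\}$. We have
\[
H(W_1|J_1)\le H(V_1\bmod K|J_1)+\log|K_1| .
\]
So (\ref{eq:common}) and (\ref{eq:squeeze}) give $\log|K_1|\ge\log|\calW|-O(p^5n\epsilon)$ and $\log|K|\le\log|\calW|+O(p^5n\epsilon)$. Since $|K|=|K_0||K_1|$, it follows that $\log|K_0|=O(p^5n\epsilon)$.

Choose an $\FF_p$-linear map $\psi$ on $K_1$ with $(\psi(w),w)\in K$, and extend it linearly to $\calW$. The map $(x,w)\mapsto x-\psi(w)$ sends $K$ into $K_0$. Hence
\[
H(L_\ell-\psi(W_\ell)|J_\ell)\le H(V_\ell\bmod K|J_\ell)+\log|K_0|,
\]
and the right side is $O(p^5n\epsilon)$. Put $S_\ell=r(J_\ell)+L_\ell-\psi(W_\ell)$. By (\ref{eq:J}) and (\ref{eq:decomp}),
\begin{align*}
I(W_\ell;S_\ell)&=O(p^5n\epsilon),\\
\EE\|X_\ell-\psi(W_\ell)-S_\ell\|^2&=O(n\epsilon).
\end{align*}

It remains to make $S_\ell$ a deterministic function of $W_\ell$. By (F4) and $n\epsilon\ge1$, we may write $S_\ell=s_\ell(W_\ell,\Theta)$ with $H(S_\ell|\Theta)=O(p^5n\epsilon)$. By Markov's inequality, some value of $\Theta$ makes both the entropy and the distortion at most three times their means. Fixing this value proves closeness. The last claim of the theorem follows from Lemma~\ref{lem:close}.
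\end{IEEEproof}

Note that (\ref{eq:start}) also gives $I(U;Y)\le n(R+5\sqrt\eta)$. So $R$ is indeed the optimal rate for this front end as $\eta\to0$.

\subsection{Recovering the Module Structure}

So far, $\Lambda$ is only known to be a $\ZZ$-lattice. The second relay supplies the rest of the structure.

\begin{thm}\label{thm:module}
There is a constant $c_0>0$, depending only on $P$ and the channel vectors, with the following property. Let $\max(\sqrt\eta,1/n)\le\epsilon\le c_0p^{-5}$, and suppose that a scheme is $\epsilon$-optimal at both relays. Then:
\begin{enumerate}
\item $b^2=-1$. Hence $i\mapsto b$ defines a ring homomorphism $\ZZ[i]\to\FF_q$, whose kernel is generated by a Gaussian prime $\pi$.
\item The map $\psi$ in Theorem~\ref{thm:main} can be chosen to be $\ZZ[i]$-linear. Its image is $\Lambda/\Lambda'$ for a $\ZZ[i]$-lattice $\Lambda$ with $\pi\Lambda\subseteq\Lambda'$.
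\item The scheme $(\psi,\psi)$ is $O(p^5\epsilon+\sqrt\epsilon)$-optimal at both relays.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Write $f_\ell=\psi+s_\ell+\bar e_\ell$ as in Theorem~\ref{thm:main}. The additive map
\[
\chi(w)=i\psi(w)-\psi(bw)\in\TT[p]
\]
measures the failure of $\ZZ[i]$-linearity. We first show that its image is small.

At the second relay, $U=W_1+bW_2$. The noiseless signal $T=f_1(W_1)+if_2(W_2)$ satisfies
\[
T=\psi(U)+\chi(W_2)+s+\bar e,
\]
where $s=s_1(W_1)+is_2(W_2)$ and $\EE\|e\|^2=O(n\epsilon)$. Step~1 of the previous proof applies to this relay and gives an estimate $\hat T$ satisfying (\ref{eq:That}). Put $c=\hat T-\psi(U)-s$, so that $\EE\|\chi(W_2)-c\|^2=O(n\epsilon)$. Since $W_2$ is independent of $U$, Lemma~\ref{lem:near} gives
\begin{align*}
\log|\chi(\calW)|&=H(\chi(W_2)|U)\\
&\le H(s)+I(T;\hat T|U)+H(\chi(W_2)|c)\\
&=O(p^5n\epsilon).
\end{align*}
Hence the subgroup $\calW_0=\{w:\chi(w)=\chi(bw)=0\}$ has index $e^{O(p^5n\epsilon)}$ in $\calW$.

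For $w\in\calW_0$, we have $\psi(b^2w)=i\psi(bw)=-\psi(w)$. So $\psi$ vanishes on $(b^2+1)\calW_0$. If $b^2\ne-1$, this subgroup has the same index as $\calW_0$, and therefore $\log|\psi(\calW)|=O(p^5n\epsilon)$. But Theorem~\ref{thm:main} gives, at the first relay,
\begin{equation}\label{eq:size}
\log|\psi(\calW)|\ge n\big(R-O(p^5\epsilon+\sqrt\epsilon)\big).
\end{equation}
This is a contradiction when $c_0$ is small. Thus $b^2=-1$.

It follows that $b\calW_0=\calW_0$. So $\calW_0$ is a subspace over the subfield $\ZZ[i]/(\pi)$ of $\FF_q$, and $\psi$ is $\ZZ[i]$-linear on $\calW_0$. Let $\Pi$ be a projection of $\calW$ onto $\calW_0$ that is linear over this subfield. Then $\psi\circ\Pi$ is $\ZZ[i]$-linear and is annihilated by $\pi$. The difference $\psi-\psi\circ\Pi$ takes at most $|\calW:\calW_0|$ values, so it can be absorbed into $s_1$ and $s_2$. This proves part 2, and Lemma~\ref{lem:close} gives part 3.
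\end{IEEEproof}

\section{Applications of the Inverse Theorem}

\subsection{Nazer-Gastpar's Rate Revisited}

Theorem~\ref{thm:main} and Lemma~\ref{lem:close} together characterize the asymptotically optimal schemes.

\begin{cor}
Fix $\FF_q$, $P$ and $\bh$, and let $n\to\infty$ with $\eta\to0$. A sequence of schemes is $o(1)$-optimal at the first relay if and only if both encoders are $(o(1),o(1))$-close to a common additive map $\psi$ for which $(\psi,\psi)$ is $o(1)$-optimal.
\end{cor}

If also $(k\log q)/n\to R$, then (\ref{eq:size}) shows that $|\ker\psi|=e^{o(n)}$. So, apart from $o(n)$ message symbols, $\psi$ is the inverse of a linear labeling of $\Lambda/\Lambda'$.

We can also say exactly which fields are suited for PNC. Take $\bh=\ba$ at each relay and $P>1/2$, so that $\sigma^2=\alpha=2P/(1+2P)$ and $R=\log(\frac12+P)$. Say that $\FF_q$ {\em achieves} $R$ if some sequence of schemes over $\FF_q$ has $\eta\to0$, rate tending to $R$, and vanishing error probability.

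\begin{cor}\label{cor:field}
The field $\FF_q$ achieves $R$ at the first relay if and only if $p^2\ge\frac12+P$. It achieves $R$ at both relays if and only if it contains a copy of $\ZZ[i]/(\pi)$ for a Gaussian prime $\pi$ with $|\pi|^2\ge\frac12+P$.
\end{cor}

\begin{IEEEproof}
In the first case, put $\pi=p$ and $\FF=\FF_p$. In the second, put $\FF=\ZZ[i]/(\pi)$. By Theorems~\ref{thm:main} and \ref{thm:module}, $\psi(\calW)$ lies in $\pi^{-1}\Lambda'/\Lambda'$, which has $|\pi|^{2n}$ elements. Necessity now follows from (\ref{eq:size}).

For sufficiency, let $t$ be uniform on $\pi^{-1}\Lambda'/\Lambda'$. The divergence of $t+\bar N$ from the uniform law on $\TT$ equals that of $\overline{\pi N}$. The noise $\pi N$ has power $s=|\pi|^2\sigma^2\ge P$. Since $\alpha>1/2$, we can write $\pi N=M+Z_\tau$ with $\tau=s\sqrt\eta/2$ and $M$ admissible.

Let $x$ be uniform on the Voronoi region. Apply (F3) to $M$ and to $x+Z_{s-P}$, and couple the two resulting Gaussians by scaling. This couples $M$ with $x+Z_{s-P}$ at root-mean-square distance at most $2\sqrt{ns\eta}+\tau\sqrt{n/s}$. Since $\bar x$ is uniform, (F1) shows that the divergence above is at most $17n\sqrt\eta$. Hence
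\[
I(t;t+\bar N)\ge n(R-18\sqrt\eta).
\]

Now use this channel $m$ times. The coarse lattice $(\Lambda')^m$ has the same shaping loss. The channel is memoryless with additive noise, and its input set is an $\FF$-vector space. So $\FF$-linear codes achieve $I(t;t+\bar N)$ as $m\to\infty$. Let both users employ the same such code, with dimension divisible by $[\FF_q:\FF]$. Both relays see the same noise law, so each can decode its combination. Finally, let $\eta\to0$.
\end{IEEEproof}

\begin{exam}
The field $\FF_9$ used in \cite{FSK10} achieves $R$ at both relays exactly when $P\le17/2$. The larger field $\FF_{25}$ does so only when $P\le9/2$, because $5$ splits in $\ZZ[i]$. A field $\FF_{2^m}$ does so only when $P\le3/2$, however large $m$ is. Nonlinear encoders cannot move these thresholds.
\end{exam}

\subsection{Hypercube Shaping}

Practical schemes often use a cubic coarse lattice, whose shaping loss does not vanish. The argument extends to this case if optimality is measured against the capacity of the induced channel.

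\begin{prop}
Let $\Lambda'=\beta\ZZ[i]^n$ with $\beta^2=6P$, and let $\bh=\ba=(1,1)$. Suppose that $1/n\le\epsilon\le1/2$ and
\[
I(U;Y)\ge\log|\TT|-h(\bar N)-n\epsilon .
\]
Then $f_1$ and $f_2$ are $(O(p^5\epsilon\log\frac1\epsilon),O(\epsilon))$-close to a common additive map.
\end{prop}

\begin{IEEEproof}
The hypothesis gives $I(T;Y|U)\le n\epsilon$ directly. After that, Steps~1--4 use $\eta$ only through Lemmas~\ref{lem:near} and \ref{lem:denoise}, so it suffices to replace these two lemmas.

In Lemma~\ref{lem:near}, use $Z_\tau$ instead of $Z_P$. The quantity $F(Z_\tau)$ is at most the entropy of the point of $\Lambda'$ nearest to $Z_\tau$. For bounded $\tau$, this entropy is $O(ne^{-c/\tau})$, where $c>0$ depends only on $P$. Taking $\tau=c/\log\frac1\epsilon$ gives
\[
H(L|c')=O\big(p^2\,\EE\|L-c'\|^2\log\tfrac1\epsilon+n\epsilon\big)
\]
for any random $c'\in\TT$.

In Lemma~\ref{lem:denoise}, the noise $M$ is either $N$ or $Z_{\sigma^2}$, and its real coordinates $M_j$ are i.i.d. Put $\zeta(x)=e^{2\pi ix/\beta}$. Then $\mu=\EE\,\zeta(M_j)$ is nonzero, because $0<1-\alpha<1$. Let $Y'=T+\bar M$ and $m_j=\EE[\zeta(T_j)|U,Y'_1,\ldots,Y'_{j-1}]$. The chain rule and Pinsker's inequality give
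\[
I(T;Y'|U)\ge\tfrac12|\mu|^2\sum_{j}\EE|\zeta(T_j)-m_j|^2 .
\]
Choose $\hat T_j$ so that $\zeta(\hat T_j)$ is a point of the unit circle nearest to $m_j$. Then $\|T_j-\hat T_j\|\le\frac\beta2|\zeta(T_j)-m_j|$. So Lemma~\ref{lem:denoise} holds with distortion $O(n\delta)$.
\end{IEEEproof}

\subsection{The K\"orner-Marton Problem}

Let $X$ be uniform on $\FF_2^n$. Let $Z$ be independent of $X$, with i.i.d.\ Bernoulli$(\theta)$ entries, where $0<\theta\le1/2$. One encoder sends $A=f(X)$, another sends $B=g(X+Z)$, and the decoder wants $Z$. K\"orner and Marton \cite{KM79} showed that the smallest possible rate for each encoder, $H(Z)/n$, is achieved when $f$ and $g$ are the same linear map. We show that there is essentially no other way to achieve it.

For functions $f,f'$ on $\FF_2^n$, define
\[
\rho(f,f')=H(f(X)|f'(X))+H(f'(X)|f(X)).
\]
This is a pseudometric. It vanishes exactly when $f$ and $f'$ differ by a renaming of their values.

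\begin{thm}\label{thm:km}
Suppose that $H(A),H(B)\le H(Z)+n\epsilon$ and $H(Z|A,B)\le n\epsilon$. Then there is a linear map $\Phi$ on $\FF_2^n$ such that
\[
\rho(f,\Phi),\ \rho(g,\Phi)\le C'n\epsilon/\theta,
\]
where $C'$ is an absolute constant.
\end{thm}

\begin{IEEEproof}
Since $A$ is independent of $Z$,
\[
H(B|A,Z)=H(B|A)+H(Z|A,B)-H(Z)\le2n\epsilon .
\]
Likewise $H(A|B,Z)\le2n\epsilon$. Writing $g_s(x)=g(x+s)$, and similarly for $f$, we obtain $\EE\,\rho(f,g_Z)\le4n\epsilon$.

We next write a uniform vector as a sum of an odd number of dependent copies of $Z$. Let $m=\lceil1/(4\theta)\rceil$. A uniform bit is a sum of $m$ mutually exclusive Bernoulli$(\frac1{2m})$ bits. Since $\frac1{2m}\le2\theta\le1$, each of these is a sum of two suitably coupled Bernoulli$(\theta)$ bits. Do this independently in each coordinate, and add one independent copy of $Z$. The result is a uniform vector $S$ that is a sum of $2m+1\le2/\theta$ copies $Z^{(1)},Z^{(2)},\ldots$ of $Z$.

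The pseudometric $\rho$ is unchanged when both functions are translated by the same vector. Apply the triangle inequality along the chain $f,\ g_{Z^{(1)}},\ f_{Z^{(1)}+Z^{(2)}},\ \ldots,\ g_S$. Each link has mean length at most $4n\epsilon$, so
\[
\EE\,\rho(f,g_S)\le8n\epsilon/\theta .
\]

Let $X'$ be an independent copy of $X$. Put $B'=g(X')$, and realize $S$ as $X+X'$. Then
\[
H(S|A,B')=n\log2-H(B')+H(B'|A,S),
\]
and the same identity holds with $A$ and $B'$ exchanged. Averaging the two identities gives
\[
H(S|A,B')-\tfrac12H(X|A)-\tfrac12H(X'|B')=\tfrac12\EE\,\rho(f,g_S).
\]
So Lemma~\ref{lem:common} applies to the pairs $(X,A)$ and $(X',B')$ with $d\le4n\epsilon/\theta$. Let $\Phi$ be the quotient map by the resulting subspace $K$. Since $\log|K|-H(X|A)=H(A)-H(\Phi(X))$, we have $D_1=\frac12\rho(f,\Phi)$. Similarly, $D_2=\frac12\rho(g,\Phi)$.
\end{IEEEproof}

\section{Conclusion}

We have proved a converse to the algebraic framework of \cite{FSK10}. With a good modulo-lattice front end and a fixed field, every scheme that achieves the Nazer-Gastpar rate is a linearly labeled lattice partition, up to changes that do not affect the rate. A second relay forces the module structure as well. The same method determines which fields achieve the rate, and shows that linear codes are necessary in the K\"orner-Marton problem.

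We have not shown that the coarse lattice itself must be present in an optimal code for the power-constrained channel. We also have not covered fields whose characteristic grows quickly with the block length. Both extensions appear to need a polynomial Freiman theorem for groups of unbounded torsion.

\end{document}
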